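\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,xcolor}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{\color{purple}#1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\hatG}{\widehat{G}}
\newcommand{\hatF}{\widehat{F}}
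\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\oru}{\mathrm{oru}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{Rapid Mixing of Flip Walks on Permutation Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A framing of an acyclic directed graph triangulates each of its flow polytopes with a single sink, and the maximal simplices are indexed by permutation flow shuffles. The dual graphs of these triangulations include the Hasse diagrams of all framing lattices, among them the $\nu$-Tamari, permutree and Grassmann--Tamari lattices, the $s$-weak orders, and the lattice of circular permutations.

We prove that the flip walk mixes rapidly on every one of these graphs. If the polytope has dimension $d$ and the total flow is $N$, the mixing time is $O(d^4N^2\omega^2)$, where $\omega\le d+1$ is a signed crossing number of routes that we call the twist of the framing. In particular, every framing lattice mixes in $O(d^6)$ steps.

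For all $N\ge1$ and $1\le \omega\le d$ we give a framed graph whose relaxation time has order exactly $d^3N^2\omega^2$. The general bound is therefore optimal in $N$ and $\omega$, and is within a factor of order $d$ of optimal in the dimension. It follows that the framings of a single graph can realize every relaxation exponent from $3$, for permutations, to $5$, for circular permutations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Permutation flows were introduced by Gonz\'alez D'Le\'on, Hanusa and Yip \cite{GHY} as a common model for permutations, multipermutations, circular permutations, Catalan objects and, once shuffles are added, parking functions. Each such family indexes the maximal simplices of a triangulation of a flow polytope. Its familiar local move, such as an adjacent transposition or a tree rotation, is the passage from a simplex to a neighbor.

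This article is about the random walk that applies these moves. The question is whether the walk reaches equilibrium in polynomial time, although the number of states is typically exponential or larger. We answer it for all permutation flow triangulations at once, and we identify the feature of the framing that slows the walk down.

\subsection{Dual graphs of triangulations of flow polytopes}

Danilov, Karzanov and Koshevoy \cite{DKK} attached to each framed graph $(G,F)$ a unimodular triangulation of the flow polytope with netflow $\be_0-\be_n$. Its dual graph is the Hasse diagram of a lattice, as was shown by von Bell and Ceballos \cite{BC} and by Berggren and Serhiyenko \cite{BS}. This lattice is called the \defn{framing lattice} in \cite{BC} and the \defn{weak order} in \cite{GHY}. Examples are the $\nu$-Tamari lattices \cite{BGMY}, the $s$-weak orders \cite{GMPTY}, the permutree lattices \cite{TJ}, and the Grassmann--Tamari and grid-Tamari lattices \cite{BC}. The triangulation was extended in \cite{GHY} to every integer netflow whose only negative entry is the last one.

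Random walks on these graphs have been analyzed one family at a time. For a planar framing the simplices correspond to the linear extensions of a poset \cite{MMS}. Karzanov and Khachiyan \cite{KK} proved rapid mixing for linear extensions, and the optimal general bound $O(d^3\log d)$ is due to Bubley and Dyer \cite{BD} and Wilson \cite{Wilson}. For the Tamari lattice the walk is the flip walk on triangulations of a polygon. It was studied by Molloy, Reed and Steiger \cite{MRS}, McShine and Tetali \cite{MT}, and Eppstein and Frishberg \cite{EF}. Alev, Frishberg, Sarantis and Tetali \cite{AFST} bounded its mixing time by $d^2$ times a power of $\log d$. The methods used for polygons rest on the Catalan structure of the state space. We are not aware of an earlier polynomial bound for general framings.

\subsection{Rapid mixing for every framing}

Let $(\hatG,\hatF)$ be a framed $\ba$-augmented graph of $G$, let $d\ge1$ be the dimension of the flow polytope $\calF_G(\ba)$, and let $N=|a_n|$ be the total flow. Let $\Omega$ be the set of maximal simplices of the permutation flow triangulation. The \defn{flip walk} on $\Omega$ stays put with probability $1/2$. Otherwise it picks one of the $d+1$ facets of the current simplex uniformly at random, and crosses it unless it lies on the boundary of the polytope. We write $K$ for the transition matrix, $\tmix$ for the mixing time and $\trel$ for the relaxation time. Section~\ref{sec:background} has the details.

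In Section~\ref{sec:twist} we define the \defn{twist} $\omega=\omega(\hatG,\hatF)$. It is the largest net number of times that one route crosses an initial part of another, and it satisfies $1\le\omega\le d+1$. We prove the following theorem in Section~\ref{sec:isoperimetry}.

\begin{theorem}\label{thm:main}
For every framed $\ba$-augmented graph the following hold.
\begin{enumerate}
\item[(a)] If $\calS\subseteq\Omega$ is nonempty and $\partial\calS$ is the set of edges of the dual graph that leave $\calS$, then
\[
|\partial\calS|\ \ge\ \frac{|\calS|}{2dN\omega}\,\log\frac{|\Omega|}{|\calS|}.
\]
\item[(b)] If $0<\varepsilon\le1$ and $t\ge200\,(d+1)^4N^2\omega^2\log(8/\varepsilon)$, then for all $\triangle,\triangle'\in\Omega$,
\[
\frac{1-\varepsilon}{|\Omega|}\ \le\ K^t(\triangle,\triangle')\ \le\ \frac{1+\varepsilon}{|\Omega|}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lattices}
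The flip walk on every framing lattice has $\tmix=O(d^6)$. For the $\nu$-Tamari lattices, the $s$-weak orders and the permutree lattices it has $\tmix=O(d^4)$.
\end{corollary}

For linear extensions and for the classical Tamari lattice, the specialized bounds quoted above are better than ours. Theorem~\ref{thm:main} has the advantage of assuming nothing about the graph or the framing.

\subsection{The effect of the framing}

The number of simplices and the $h$-vector of the triangulation do not depend on the framing \cite{GHY}. The speed of the walk does, and this is visible already for the oruga graph $\oru(n)$, which has two parallel edges from $j-1$ to $j$ for each $j\in[n]$. Here $d=n$. For $0\le\ell\le n-1$, let $F_\ell$ be the framing in which the first $\ell$ pairs of parallel edges are ordered oppositely at their two ends, and the other pairs are not. It has twist $\ell+1$. When $N=1$, the framing $F_0$ gives the weak order on permutations, and $F_{n-1}$ gives the lattice of circular permutations of Abram, Chapelier-Laget and Reutenauer \cite{ACR}; see \cite{GHY}. We prove the next theorem in Section~\ref{sec:oruga}.

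\begin{theorem}\label{thm:oruga}
Let $n\ge2$, $N\ge1$ and $\ba=N(\be_0-\be_n)$. The flip walk of $(\oru(n),F_\ell)$ satisfies
\[
\tfrac1{500}\,(n+1)^3N^2(\ell+1)^2\ \le\ \trel\ \le\ (n+1)^3N^2(\ell+1)^2 .
\]
Every framing of $\oru(n)$ satisfies $\trel\le (n+1)^5N^2/8$.
\end{theorem}

Since $\tmix\ge(\trel-1)\log2$, the factors $N^2$ and $\omega^2$ in Theorem~\ref{thm:main} cannot be improved, and the power of $d$ can be lowered by at most one. Theorem~\ref{thm:oruga} also shows that the relaxation time for circular permutations has order $n^5$. For a large class of graphs this is the worst case, up to a logarithm. Call an edge \defn{inner} if it is incident to neither $0$ nor $n$.

\begin{theorem}\label{thm:parallel}
Let $\ba=\be_0-\be_n$ and $d\ge2$. Suppose that every inner edge of $G$ is parallel to another edge. Then $\trel\le Cd^5\log d$ for every framing of $G$, where $C$ is an absolute constant.
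\end{theorem}

We do not determine the worst-case exponent over all framing lattices. Our results place it between $5$ and $6$, and a positive answer to the following question would make it $5$.

\begin{question}
Is $\trel=O(d^3N^2\omega^2)$ for every framed $\ba$-augmented graph?
\end{question}

\subsection{Relation to earlier methods}

The idea of deriving the expansion of a dual graph from the convexity of the triangulated polytope is due to Karzanov and Khachiyan \cite{KK}. Their simplices are congruent chambers of a hyperplane arrangement. The simplices of a permutation flow triangulation have equal volume but very different shapes, and in general they are not the chambers of an arrangement. What replaces congruence is Proposition~\ref{prop:coordinates}, a formula for the barycentric coordinates of every simplex in terms of crossings of routes.

Our derivation of an isoperimetric inequality with a logarithmic factor from the Brunn--Minkowski inequality follows a standard argument; see Bobkov \cite{Bobkov}. The use of this factor to speed up mixing goes back to Lov\'asz and Kannan \cite{LK}. The triangulation of the cube given by $F_{n-1}$ is that of Stanley \cite{Stanley}, which Lam and Postnikov \cite{LP} described by alcoves.

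\subsection{Organization of the article}

Section~\ref{sec:background} recalls the triangulation and the results on Markov chains that we use. In Section~\ref{sec:twist} we define the twist and compute barycentric coordinates. Section~\ref{sec:isoperimetry} proves an isoperimetric inequality for triangulations and deduces Theorem~\ref{thm:main}, Corollary~\ref{cor:lattices} and Theorem~\ref{thm:parallel}. Section~\ref{sec:oruga} treats the oruga graph.

\section{Flow polytopes: framings, triangulations, and the flip walk}\label{sec:background}

We write $[n]=\{1,\dots,n\}$ and $[0,n]=\{0,\dots,n\}$. Logarithms are natural. Let $G$ be a directed multigraph on $[0,n]$ with $m$ edges, each pointing from a smaller to a larger vertex, and with $n$ as its only sink. Let $\ba\in\bbZ^{n+1}$ have sum zero, with $a_v\ge0$ for $v<n$, and with $a_v>0$ whenever $v$ has no incoming edge. Put $N=-a_n$.

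The \defn{flow polytope} $\calF_G(\ba)$ consists of the nonnegative functions $f$ on the edges whose outflow minus inflow at each vertex $v$ equals $a_v$. It is a lattice polytope of dimension $d=m-n$. We assume $d\ge1$.

\subsection{Framed augmented graphs}

The \defn{augmented graph} $\hatG$ is obtained from $G$ by attaching $a_v$ \defn{inflow half-edges} to each $v<n$ and one outflow half-edge to $n$. Let $X$ be the set of the $N$ inflow half-edges. We extend every flow by setting $f(x)=1$ for $x\in X$. A \defn{framing} $\hatF$ consists of linear orders $\prec$ on the sets $\inn(v)$ and $\out(v)$ of edges and half-edges entering and leaving each vertex $v$. We read $e\prec e'$ as ``$e$ is below $e'$''.

A \defn{route} is a directed path from an inflow half-edge to the outflow half-edge. If a route $R$ visits $v$, then $Rv$ and $vR$ denote its parts before and after $v$. For two routes $R,S$ through $v$, we compare $Rv$ and $Sv$ by reading them backward from $v$ and comparing the first edges or half-edges at which they differ. We compare $vR$ and $vS$ in the same way, reading forward. Routes that begin with the same half-edge are ordered by reading forward from it.

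Two routes are \defn{coherent} if there is no common vertex $v$ at which one of them has the strictly lower part before $v$ and the strictly higher part after $v$.

\subsection{The permutation flow triangulation}

A \defn{route matching} is a family $\calP=(P_x)_{x\in X}$ of pairwise coherent routes in which $P_x$ begins with $x$. The sum $\bz(\calP)$ of the indicator vectors of its routes is a lattice point of $\calF_G(\ba)$. A \defn{clique} is a set of route matchings whose routes are all pairwise coherent, and which can be listed as $\calP^0,\dots,\calP^k$ so that
\begin{equation}\label{eq:standard}
P^0_x\preceq P^1_x\preceq\dots\preceq P^k_x\qquad\text{for every }x\in X.
\end{equation}
A clique is \defn{saturated} if it is maximal under inclusion.

\begin{theorem}[{\cite[Theorem 1.1]{GHY}; \cite{DKK} for $N=1$}]\label{thm:triangulation}
Every saturated clique has $d+1$ elements. The convex hulls of the points $\bz(\calP^0),\dots,\bz(\calP^d)$, taken over all saturated cliques, are the maximal simplices of a unimodular triangulation of $\calF_G(\ba)$.
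\end{theorem}

Saturated cliques are in bijection with saturated permutation flow shuffles \cite{GHY}. We work only with the cliques.

The \defn{barycentric coordinates} of a $d$-simplex $\triangle$ are the $d+1$ affine functions on its affine span that equal $1$ at one vertex and $0$ at the others. In any Euclidean structure, the facet $H=\triangle\cap\{\alpha=0\}$ of a barycentric coordinate $\alpha$ satisfies
\begin{equation}\label{eq:facet}
\vol_{d-1}(H)=d\,\vol(\triangle)\,\|\nabla\alpha\|,
\end{equation}
because the height of $\triangle$ over $H$ is $1/\|\nabla\alpha\|$.

\subsection{The flip walk}

The \defn{dual graph} has vertex set $\Omega$, and two simplices are adjacent if they share a facet. For adjacent simplices $K(\triangle,\triangle')=1/(2d+2)$. Hence $K$ is symmetric and the uniform distribution $\mu$ on $\Omega$ is stationary. The \defn{mixing time} $\tmix$ is the first time at which the walk is within total variation distance $1/4$ of $\mu$ from every starting point. The \defn{relaxation time} is the inverse of the spectral gap:
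\begin{equation}\label{eq:relaxation}
\trel=\max_{g\text{ nonconstant}}\frac{\Var_\mu g}{\calE(g)},\qquad
\calE(g)=\frac{1}{2(d+1)|\Omega|}\sum_{\{\triangle,\triangle'\}}\big(g(\triangle)-g(\triangle')\big)^2,
\end{equation}
where the sum is over the edges of the dual graph. The \defn{conductance profile} is
\[
\Phi(u)=\min\Big\{\frac{|\partial\calS|}{2(d+1)|\calS|}\ :\ 0<\mu(\calS)\le\min(u,1/2)\Big\}.
\]
We use Cheeger's inequality $\trel\le2/\Phi(1/2)^2$, for which see \cite{LPW}, and the following theorem. It applies because the walk stays put with probability at least $1/2$.

\begin{theorem}[{Morris and Peres \cite[Theorem 1]{MP}}]\label{thm:MP}
If
\[
t\ \ge\ 1+\int_{4/|\Omega|}^{4/\varepsilon}\frac{4\,du}{u\,\Phi(u)^2},
\]
then $\big|\,|\Omega|\,K^t(\triangle,\triangle')-1\big|\le\varepsilon$ for all $\triangle,\triangle'\in\Omega$.
\end{theorem}

\section{The twist of a framing and barycentric coordinates}\label{sec:twist}

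\subsection{Crossings of routes}

\begin{definition}[Twist]
Let $R$ and $S$ be routes, and let $u$ be a vertex on both. Put $o_u=1$ if $S$ leaves $u$ strictly below $R$, and $o_u=0$ otherwise. Put $i_u=1$ if $S$ enters $u$ strictly below $R$, and $i_u=0$ otherwise. For a vertex $v<n$ of $R$ define
\[
\iota_v(R,S)=\sum_{u\le v}(o_u-i_u),
\]
where the sum is over the common vertices $u$ of $R$ and $S$. The \defn{twist} $\omega(\hatG,\hatF)$ is the maximum of $|\iota_v(R,S)|$ over all $R$, $S$ and $v$.
\end{definition}

A \defn{meeting} of $R$ and $S$ is a maximal common subpath, possibly a single vertex. Consider the meetings that begin at or before $v$. Let $u_1<\dots<u_k$ be their first vertices. Let $u'_r$ be the last vertex of the $r$-th meeting that is at most $v$. Edges shared by $R$ and $S$ contribute nothing to the sum, so
\begin{equation}\label{eq:meetings}
\iota_v(R,S)=\sum_{r=1}^k\big(o_{u'_r}-i_{u_r}\big).
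\end{equation}

\begin{definition}[Untwisted framing]
A framing is \defn{untwisted} if the following holds for all $0<u<u'<n$. Of any two internally disjoint paths from $u$ to $u'$, the one that is lower at $u$ is also lower at $u'$.
\end{definition}

\begin{lemma}\label{lem:twist}
We always have $\omega\le d+1$. If the framing is untwisted, then $\omega\le2$.
\end{lemma}

\begin{proof}
Each term of \eqref{eq:meetings} lies in $\{-1,0,1\}$. Between consecutive meetings the two routes form a cycle of the underlying undirected graph, and these $k-1$ cycles are edge-disjoint. The cycle space of the connected graph $G$ has dimension $m-n=d$. Hence $k\le d+1$.

Now suppose that the framing is untwisted and $k\ge2$. For $2\le r<k$ we have $0<u'_r<u_{r+1}<n$, and therefore $o_{u'_r}=i_{u_{r+1}}$. The sum \eqref{eq:meetings} collapses to $-i_{u_1}+o_{u'_1}-i_{u_2}+o_{u'_k}$, which lies between $-2$ and $2$.
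\end{proof}

\begin{example}\label{ex:untwisted}
The inner edges of a $\nu$-caracol graph \cite{BGMY} form a path, so all of its framings are untwisted. In the framed graphs that realize the $s$-weak orders \cite{GMPTY} and the permutree lattices \cite{TJ}, the inner edges form a subgraph of an oruga graph with its planar framing. These framings are untwisted as well.
\end{example}

\subsection{Barycentric coordinates}

For a route $R$ and a vertex $u$ on it, let $R^-(u)\in\inn(u)$ and $R^+(u)\in\out(u)$ be the edges or half-edges by which $R$ enters and leaves $u$. For a vertex $v<n$ of $R$, define an affine function on $\calF_G(\ba)$ by
\begin{equation}\label{eq:tau}
\tau_{R,v}(f)=\sum_{\substack{u\in R\\ u\le v}}\Bigg(\sum_{\substack{e\in\out(u)\\ e\prec R^+(u)}}f(e)\ -\sum_{\substack{e\in\inn(u)\\ e\prec R^-(u)}}f(e)\Bigg).
\end{equation}
Each edge occurs here at most once with each sign, so all coefficients lie in $\{-1,0,1\}$. Every integer flow $f$ is the sum of the indicator vectors of routes $(S_x)_{x\in X}$, where $S_x$ begins with $x$. For any such decomposition,
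\begin{equation}\label{eq:tau-iota}
\tau_{R,v}(f)=\sum_{x\in X}\iota_v(R,S_x).
\end{equation}
The vertices of $\calF_G(\ba)$ are integer flows, so $|\tau_{R,v}|\le N\omega$ on the whole polytope.

\begin{proposition}\label{prop:coordinates}
Let $\calP^0,\dots,\calP^d$ be a saturated clique, listed as in \eqref{eq:standard}. For each $h\in[d]$, choose $x\in X$ with $P^{h-1}_x\ne P^h_x$. Put $R=P^h_x$, let $v$ be the first vertex that $P^{h-1}_x$ and $R$ leave by different edges, and put $\tau_h=\tau_{R,v}$. Set $\tau_0=0$ and $\tau_{d+1}=1$. Then the barycentric coordinate of the vertex $\bz(\calP^h)$ is
\[
\alpha_h=\tau_{h+1}-\tau_h\qquad(0\le h\le d).
\]
In particular, $\alpha_h\le2N\omega$ everywhere on $\calF_G(\ba)$.
\end{proposition}

\begin{proof}
Fix $h\in[d]$ and write $R'=P_x^{h-1}$. Then $R'v=Rv$. The routes $R'$ and $R$ leave $v$ by edges $e'$ and $e$, respectively, with $e'\prec e$. We claim that for every route $S=P^j_{x'}$ of the clique,
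\begin{equation}\label{eq:claim}
\iota_v(R,S)=\begin{cases}1&\text{if }x'=x\text{ and }j<h,\\0&\text{otherwise.}\end{cases}
\end{equation}
We evaluate the terms of \eqref{eq:meetings} one at a time.

First suppose that $S$ and $R$ enter $u_r$ differently. This is so for every meeting, except for the first one when $x'=x$. Then $Su'_r\prec Ru'_r$ if $i_{u_r}=1$, and $Su'_r\succ Ru'_r$ if $i_{u_r}=0$. There are three cases.
\begin{itemize}
\item If $u'_r<v$, then $S$ and $R$ leave $u'_r$ by different edges. Their coherence at $u'_r$ gives $o_{u'_r}=i_{u_r}$.
\item If $u'_r=v$ and $i_{u_r}=0$, then $Sv\succ Rv$. Coherence with $R$ gives $vS\succeq vR$, so $o_v=0$.
\item If $u'_r=v$ and $i_{u_r}=1$, then $Sv\prec Rv=R'v$. Coherence with $R'$ gives $vS\preceq vR'$. Thus $S$ leaves $v$ by an edge weakly below $e'$, and $o_v=1$.
\end{itemize}
In each case the term $o_{u'_r}-i_{u_r}$ vanishes.

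It remains to consider the first meeting when $x'=x$. Here $i_{u_1}=0$. If $j\ge h$, then $S\succeq R$, so $o_{u'_1}=0$. If $j<h$, then $S\preceq R'$. In this case $S$ either departs from the common part of $R$ and $R'$ before $v$, necessarily downward, or leaves $v$ by an edge weakly below $e'$. Either way $o_{u'_1}=1$. This proves \eqref{eq:claim}, and it shows in passing that $\omega\ge1$.

By \eqref{eq:tau-iota} and \eqref{eq:claim}, the value $\tau_h(\bz(\calP^j))$ is $1$ for $j<h$ and $0$ for $j\ge h$. The same is true for $h=0$ and $h=d+1$ by definition. So the affine function $\tau_{h+1}-\tau_h$ equals $1$ at $\bz(\calP^h)$ and $0$ at the other vertices. The last assertion holds because $|\tau_h|\le N\omega$ for all $h$.
\end{proof}

\section{Isoperimetry and rapid mixing}\label{sec:isoperimetry}

\subsection{An isoperimetric inequality for triangulations}

The next proposition does not involve flows.

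\begin{proposition}\label{prop:isoperimetry}
Let $\Omega$ be the set of maximal simplices of a triangulation of a $d$-dimensional convex polytope $Q$, and suppose that they all have the same volume. Suppose also that every barycentric coordinate of every simplex in $\Omega$ is at most $w$ on $Q$. Then every nonempty $\calS\subseteq\Omega$ satisfies
\[
|\partial\calS|\ \ge\ \frac{|\calS|}{dw}\,\log\frac{|\Omega|}{|\calS|}.
\]
\end{proposition}

\begin{proof}
Scale so that each simplex has volume $1$, and let $D$ be the diameter of $Q$. Let $A$ be the union of the simplices in $\calS$. For small $\delta>0$ put $A_\delta=(1-\delta)A+\delta Q$. By convexity $A_\delta\subseteq Q$. The Brunn--Minkowski inequality for compact sets gives
\begin{equation}\label{eq:BM}
\vol(A_\delta)\ \ge\ \vol(A)^{1-\delta}\vol(Q)^\delta\ \ge\ |\calS|+\delta\,|\calS|\log\frac{|\Omega|}{|\calS|}.
\end{equation}

We now bound the volume of $A_\delta\setminus A$ from above. Let $z=(1-\delta)p+\delta q$ be a point of this set, with $p\in A$ and $q\in Q$. Let $p'$ be the last point of $A$ on the segment from $p$ to $z$. Then $\|z-p'\|\le\delta D$, and $z=(1-\eta)p'+\eta q$ for some $0<\eta\le\delta$.

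The points within distance $\delta D$ of a face of the triangulation of dimension at most $d-2$ have total volume $O(\delta^2)$. We may therefore assume that $p'$ lies on no such face. The points of the segment just after $p'$ lie in some simplex $\triangle'\notin\calS$, and $p'$ also lies in some $\triangle\in\calS$. So $p'$ lies on a common facet $H$ of $\triangle$ and $\triangle'$, and $\{\triangle,\triangle'\}\in\partial\calS$.

Let $\alpha$ be the barycentric coordinate of $\triangle'$ that vanishes on $H$. It is nonnegative just after $p'$ on the segment. Hence
\[
0\le\alpha(z)=\eta\,\alpha(q)\le\delta w.
\]
Thus $z$ lies in a slab of thickness $\delta w/\|\nabla\alpha\|$ parallel to $H$, and within distance $\delta D$ of $H$. By \eqref{eq:facet}, the set of all such points has volume at most
\[
\frac{\delta w}{\|\nabla\alpha\|}\big(\vol_{d-1}(H)+O(\delta)\big)=\delta dw+O(\delta^2).
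\]
Summing over $\partial\calS$ gives $\vol(A_\delta)\le|\calS|+\delta dw\,|\partial\calS|+O(\delta^2)$. Compare this with \eqref{eq:BM} and let $\delta\to0$.
\end{proof}

\subsection{The mixing time}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The simplices have equal volume by Theorem~\ref{thm:triangulation}. By Proposition~\ref{prop:coordinates} we may take $w=2N\omega$ in Proposition~\ref{prop:isoperimetry}. This proves (a).

Put $B=4d(d+1)N\omega$. Part (a) gives $\Phi(u)\ge\log(1/u)/B$ for $u\le1/2$, and $\Phi(u)\ge(\log2)/B$ for $u>1/2$. The integral in Theorem~\ref{thm:MP} is therefore at most
\[
4B^2\left(\int_0^{1/2}\frac{du}{u\log^2u}+\frac{\log(8/\varepsilon)}{\log^22}\right)
=4B^2\left(\frac1{\log2}+\frac{\log(8/\varepsilon)}{\log^22}\right)
\le12B^2\log(8/\varepsilon),
\]
where we used $\log(8/\varepsilon)\ge3\log2$. Since $12B^2\le192(d+1)^4N^2\omega^2$, part (b) follows.
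\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattices}]
Take $N=1$ and $\varepsilon=1/2$ in Theorem~\ref{thm:main}(b). Then apply Lemma~\ref{lem:twist} and Example~\ref{ex:untwisted}.
\end{proof}

\subsection{Graphs with parallel edges}

For the relaxation time, the maximum of a barycentric coordinate can be replaced by its standard deviation, at the cost of a logarithm. This uses the following theorem.

\begin{theorem}[Klartag \cite{Klartag}]\label{thm:klartag}
There is an absolute constant $c>0$ with the following property. Let $Q\subset\bbR^d$, with $d\ge2$, be a convex body whose uniform distribution has identity covariance matrix. If $A\subseteq Q$ is a finite union of polytopes and $\vol(A)\le\vol(Q)/2$, then the part of the boundary of $A$ in the interior of $Q$ has area at least $c\vol(A)/\sqrt{\log d}$.
\end{theorem}

\begin{proposition}\label{prop:variance}
Let $d\ge2$. Suppose that every barycentric coordinate of every simplex in $\Omega$ has standard deviation at most $\sigma$ under the uniform distribution on $\calF_G(\ba)$. Then $\trel\le C d^4\sigma^2\log d$ for an absolute constant $C$.
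\end{proposition}

\begin{proof}
Choose affine coordinates in which the uniform distribution has identity covariance matrix. The standard deviation of an affine function $\alpha$ is then $\|\nabla\alpha\|$. By \eqref{eq:facet}, each facet of a simplex $\triangle$ has area at most $d\sigma\vol(\triangle)$. Theorem~\ref{thm:klartag} now gives $d\sigma|\partial\calS|\ge c|\calS|/\sqrt{\log d}$ whenever $\mu(\calS)\le1/2$. Apply Cheeger's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
Let $f$ be uniform on $\calF_G(\be_0-\be_n)$. By \eqref{eq:tau} and Proposition~\ref{prop:coordinates}, a barycentric coordinate has the form $\sum_ec_ef(e)$ plus a constant, with $|c_e|\le2$. The edges at $0$ carry total flow $1$, and so do the edges at $n$. Their contribution therefore has absolute value at most $4$. Let $Y$ be the contribution of the inner edges.

Group the inner edges into parallel classes $E_1,\dots,E_k$. Each class has at least two edges, so it contains an edge outside a fixed spanning tree of $G$. Hence $k\le d$. Let $s_r\in[0,1]$ be the total flow on $E_r$.

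Condition on $s=(s_1,\dots,s_k)$ and on the flows through the edges that are not inner. The flows on the classes are then independent, and the flow on $E_r$ is uniform on a simplex of volume proportional to $s_r^{|E_r|-1}$. Each class contributes to $Y$ a term in $[-2,2]$, so the conditional variance of $Y$ is at most $4k$. Its conditional mean is $\sum_r\bar c_rs_r$, where $\bar c_r\in[-2,2]$ is the average of the $c_e$ over $E_r$.

On the affine span of its support, $s$ has density proportional to $\psi(s)\prod_rs_r^{|E_r|-1}$. Here $\psi(s)$ is the volume of the set of flows on the non-inner edges that are compatible with $s$. It is log-concave by the Brunn--Minkowski inequality. Since $|E_r|\ge2$, the function $s_r^{|E_r|-1}e^{s_r^2/2}$ is log-concave on $(0,1]$. So the density of $s$ is $e^{-\|s\|^2/2}$ times a log-concave function. For such a density, the Brascamp--Lieb inequality \cite{BL} bounds the variance of $\sum_r\bar c_rs_r$ by $\sum_r\bar c_r^{\,2}\le4k$.

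Altogether $\Var Y\le8d$. We may thus take $\sigma=\sqrt{8d}+4$ in Proposition~\ref{prop:variance}.
\end{proof}

\section{The oruga graph}\label{sec:oruga}

In this section $G=\oru(n)$ with $n\ge2$, and $\ba=N(\be_0-\be_n)$. Fix a framing. Let $b_j$ and $t_j$ be the two edges from $j-1$ to $j$, named so that $b_j\prec t_j$ at $j-1$. Call $j\in[n-1]$ \defn{twisted} if $t_j\prec b_j$ at $j$. In the framing $F_\ell$ the twisted indices are $1,\dots,\ell$. The coordinates $p_j=f(b_j)$ identify $\calF_G(\ba)$ with the cube $[0,N]^n$. In particular $|\Omega|=N^nn!$.

\begin{example}
For each $j\le v$, the edges $b_j$ and $t_j$ contribute $o_{j-1}-i_j$ to $\iota_v(R,S)$. This is $0$ unless $j$ is twisted and the routes use different edges. In that case it is $1$ if $S$ uses $b_j$, and $-1$ if $S$ uses $t_j$. The remaining part of $\iota_v(R,S)$ is $o_v-i_0\in\{-1,0,1\}$. So $\omega(\oru(n),F_\ell)\le\ell+1$. Equality is attained at $v=n-1$ when $R$ and $S$ begin with the same half-edge, $R$ uses every $t_j$, and $S$ uses every $b_j$.
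\end{example}

\subsection{The simplices are alcoves}

Let $\calT$ be the tree on $[0,n]$, rooted at $0$, in which the parent of $j$ is the largest twisted index less than $j$, or $0$ if there is none. We identify $j\in[n]$ with the edge of $\calT$ joining it to its parent. Let $D_j$ consist of $j$ and its descendants. Define
\[
y_0=0,\qquad y_j=p_j+\sum_{\substack{h<j\\h\text{ twisted}}}p_h\quad(j\in[n]).
\]
Then $y_u=\sum_{j\,:\,u\in D_j}p_j$, and the change of coordinates from $p$ to $y$ is unimodular.

An \defn{alcove} is the closure of a region of the arrangement of hyperplanes $y_u-y_v\in\bbZ$, for $0\le u<v\le n$. Equivalently, it is a simplex of the form
\begin{equation}\label{eq:alcove}
y_{u_0}+k_0\le y_{u_1}+k_1\le\dots\le y_{u_n}+k_n\le y_{u_0}+k_0+1,
\end{equation}
where $(u_0,\dots,u_n)$ is an ordering of $[0,n]$ and the $k_r$ are integers. It has volume $1/n!$. Its barycentric coordinates are the $n+1$ gaps between consecutive terms of \eqref{eq:alcove}. We say that a facet has \defn{type} $\{u,v\}$ if it lies on a hyperplane $y_u-y_v\in\bbZ$.

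\begin{lemma}\label{lem:alcoves}
The simplices in $\Omega$ are the alcoves contained in $[0,N]^n$.
\end{lemma}

\begin{proof}
Let $R$ and $v$ be as in Proposition~\ref{prop:coordinates}. Then $R$ leaves $v$ by $t_{v+1}$. In \eqref{eq:tau}, the inflow half-edges contribute an integer and $b_{v+1}$ contributes $p_{v+1}$. For $j\le v$, the edges $b_j$ and $t_j$ together contribute $0$ if $j$ is not twisted. If $j$ is twisted, they contribute $p_j$ when $R$ uses $t_j$, and $p_j-N$ when $R$ uses $b_j$. So $\tau_{R,v}$ equals $y_{v+1}$ plus an integer.

By Proposition~\ref{prop:coordinates}, every barycentric coordinate is a difference of two of the functions $y_0,\dots,y_n$, plus an integer. Hence every simplex in $\Omega$ is a union of alcoves. Being unimodular, it has the volume of a single alcove.
\end{proof}

\subsection{The upper bound}

Put $M_j=|D_j|\,(n+1-|D_j|)$. Let $\rho$ be the maximum, over all paths in $\calT$, of the sum of $M_j$ over the edges $j$ of the path.

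\begin{proposition}\label{prop:upper}
We have $\trel\le N^2n(n+1)\rho/2$.
\end{proposition}

\begin{proof}
Regard a function $g$ on $\Omega$ as a function defined almost everywhere on the cube. The coordinates $p_j$ are independent under the uniform distribution, so the Efron--Stein inequality gives
\[
\Var_\mu g\ \le\ \sum_{j=1}^n\mathbb{E}\,\Var\big(g\mid p_h,\ h\ne j\big).
\]

Fix generic values of the $p_h$ with $h\ne j$, and let $p_j$ run over $(0,N)$. The $y_u$ with $u\in D_j$ increase at unit speed, and the others stay fixed. The segment therefore crosses at most $NM_j$ facets, one at a time. Each of them has a type $\{u,v\}$ with $u\in D_j$ and $v\notin D_j$. The variance of $g$ along the segment is at most a quarter of the square of its range. By the Cauchy--Schwarz inequality, this is at most $NM_j/4$ times the sum of the squares of the jumps of $g$.

The barycentric coordinate $\alpha$ of such a facet has $|\partial\alpha/\partial p_j|=1$. By \eqref{eq:facet}, the projection of the facet along the $p_j$-axis has $(n-1)$-dimensional volume $n/n!$. So the random segment meets the facet with probability $n/(N^{n-1}n!)=Nn/|\Omega|$. It follows that
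\[
\mathbb{E}\,\Var\big(g\mid p_h,\ h\ne j\big)\ \le\ \frac{N^2nM_j}{4|\Omega|}\sum\big(g(\triangle)-g(\triangle')\big)^2,
\]
where the sum is over adjacent simplices whose common facet has a type $\{u,v\}$ with exactly one of $u,v$ in $D_j$. That condition says that the edge $j$ lies on the path from $u$ to $v$ in $\calT$. Summing over $j$ and using \eqref{eq:relaxation} gives
\[
\Var_\mu g\ \le\ \frac{N^2n\rho}{4}\cdot2(n+1)\,\calE(g).\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If $\calT$ contains a path with $k\ge2$ edges, then
\[
\trel\ \ge\ \frac{N^2(n+1)^3(k+1)^2}{48\pi^2}.
\]
\end{proposition}

\begin{proof}
Let $v_0,\dots,v_k$ be the path. Define $c\in\bbR^{[0,n]}$ by
\[
c_{v_r}=\cos\frac{\pi(r+1/2)}{k+1}\qquad(0\le r\le k),
\]
and by $c_u=0$ off the path. The restriction of $c$ to the path is an eigenvector of the Laplacian of the path, with eigenvalue
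\[
\theta=2-2\cos\frac{\pi}{k+1}\ \le\ \min\Big(1,\frac{\pi^2}{(k+1)^2}\Big).
\]
In particular $\sum_uc_u=0$. Let $\varphi=\sum_uc_uy_u$. This expression is unchanged when the same constant is added to all the $y_u$. Let $g(\triangle)$ be the value of $\varphi$ at the barycenter of $\triangle$, which is also the mean of $\varphi$ on $\triangle$.

We first bound $\calE(g)$. At the barycenter of the alcove \eqref{eq:alcove}, all the gaps equal $1/(n+1)$. Crossing a facet of type $\{u,v\}$ exchanges two cyclically consecutive terms. Up to a common shift, this moves $y_u$ and $y_v$ at the barycenter by $1/(n+1)$ in opposite directions. So $g$ changes by $|c_u-c_v|/(n+1)$ in absolute value. Each index occurs in the types of exactly two facets of an alcove. Hence the sum of $(c_u-c_v)^2$ over the facets of one alcove is at most $4\|c\|^2$. Each edge of the dual graph belongs to two alcoves, so
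\begin{equation}\label{eq:energy}
\calE(g)\ \le\ \frac12\cdot\frac1{2(n+1)}\cdot\frac{4\|c\|^2}{(n+1)^2}=\frac{\|c\|^2}{(n+1)^3}.
\end{equation}

Next we compute the variance of $\varphi$ on the cube. The coefficient of $p_j$ in $\varphi$ is $\sum_{u\in D_j}c_u$. It vanishes when the edge $j$ is not on the path. When $j$ joins $v_{r-1}$ and $v_r$, it equals
\[
\pm(c_{v_0}+\dots+c_{v_{r-1}})=\pm(c_{v_{r-1}}-c_{v_r})/\theta,
\]
by the eigenvector equation. The squares of these coefficients sum to $\|c\|^2/\theta$. So $\varphi$ has variance $N^2\|c\|^2/(12\theta)$ on the cube.

Finally we bound the variance of $\varphi$ on a single alcove. At a vertex of \eqref{eq:alcove}, one gap equals $1$ and the others vanish. The values of $\varphi$ at two vertices therefore differ by a sum of some of the $c_u$, up to sign. Since $\sum_uc_u=0$, this difference is at most $\frac12\sum_u|c_u|\le\frac12\sqrt{n+1}\,\|c\|$. The variance of an affine function on an $n$-simplex is $1/(n+2)$ times its variance at a uniformly random vertex. Hence the variance of $\varphi$ on each alcove is at most
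\[
\frac1{n+2}\cdot\frac14\cdot\frac{(n+1)\|c\|^2}{4}\ \le\ \frac{\|c\|^2}{16}.
\]

By the law of total variance, and because $\theta\le1\le N$,
\[
\Var_\mu g\ \ge\ \frac{N^2\|c\|^2}{12\theta}-\frac{\|c\|^2}{16}\ \ge\ \frac{N^2\|c\|^2}{48\theta}.
\]
Dividing by \eqref{eq:energy} gives $\trel\ge N^2(n+1)^3/(48\theta)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oruga}]
For $F_\ell$, the tree $\calT$ consists of the path $0,1,\dots,\ell$ together with the leaves $\ell+1,\dots,n$ attached to $\ell$. It contains a path with $\max(\ell+1,2)$ edges. Since $48\pi^2<500$, Proposition~\ref{prop:lower} gives the lower bound.

In this tree $M_j=j(n+1-j)$ for $j\le\ell$, and $M_j=n$ for $j>\ell$. A path contains at most two edges of the second kind, so
\[
\rho\ \le\ (n+1)\Big(\frac{\ell(\ell+1)}2+2\Big)\ \le\ 2(n+1)(\ell+1)^2 .
\]
Proposition~\ref{prop:upper} gives the upper bound.

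For an arbitrary framing, $M_j\le(n+1)^2/4$ for every $j$. So $\rho\le(n+1)^3/4$, and Proposition~\ref{prop:upper} gives $\trel\le(n+1)^5N^2/8$.
\end{proof}

\appendix
\section{Dictionary of Symbols}

\noindent
$d=m-n$ -- dimension of the flow polytope\\
$N=|a_n|$ -- total flow, equal to the number of inflow half-edges\\
$R,S$ -- routes; \ $\calP$ -- route matching; \ $\bz(\calP)$ -- its integer flow\\
$\iota_v(R,S)$ -- signed crossing number; \ $\omega$ -- twist\\
$\tau_{R,v}$ -- the affine function \eqref{eq:tau}; \ $\alpha,\alpha_h$ -- barycentric coordinates\\
$\Omega$ -- set of maximal simplices; \ $\mu$ -- uniform distribution on $\Omega$\\
$K$ -- transition matrix; \ $\calE$ -- Dirichlet form; \ $\Phi$ -- conductance profile\\
$\calT$ -- tree of a framing of $\oru(n)$; \ $D_j$ -- subtree at $j$

\end{document}
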